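\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\re}{\operatorname{Re}}


\begin{document}

\title{Discreteness of anisotropic interior transmission eigenvalues without parameter-ellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We study the elliptic interior transmission problem with a smooth positive matrix $A$ and a smooth positive refraction index $n$ in a domain with connected boundary. The standard criterion for the discreteness of the eigenvalues requires that the contrast $(\nu\cdot A\nu)n-1$ have no zeros on the boundary. We prove that, in dimensions two and three, the eigenvalues are discrete unless this contrast, taken with a sign determined by $A$, has a local minimum equal to zero. Nothing is assumed about the order of the zeros or the size of the zero set. Examples show that the exception is needed and that a local minimum cannot be replaced by a global one. We also locate the exceptional multiples of the refraction index for which discreteness can fail.
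\end{abstract}

\section{Introduction}

Interior transmission eigenvalues entered scattering theory through the work of Kirsch \cite{K} and of Colton and Monk \cite{CM}; see \cite{CV} for a recent survey. The medium occupies a bounded domain $\mathcal O\subset\mathbb R^d$ and is described by a matrix $A(x)$ and a refraction index $n(x)$. A basic question is which conditions at the boundary $\Gamma$ make the set of eigenvalues discrete. Bonnet-Ben Dhia, Chesnel and Haddar \cite{BCH} proved discreteness when $A-I$ and $n-1$ have the same strict sign near $\Gamma$. For real coefficients, Lakshtanov and Vainberg \cite{LV} replaced this by two conditions on $\Gamma$: the Shapiro--Lopatinskii condition, and
\begin{equation}\label{old}
a(x)n(x)\neq1\quad\text{for all }x\in\Gamma,\qquad a=\nu\cdot A\nu,
\end{equation}
where $\nu$ is the unit normal. Together these conditions make the problem parameter-elliptic. It is also shown in \cite{LV} that the first condition alone does not suffice, but that it gives discreteness for the index $cn$ whenever $c$ avoids a certain finite set $Q$. Nguyen and Nguyen extended the criterion to continuous coefficients \cite{NN1} and obtained the Weyl law \cite{NN2}, under the same two conditions. The results of \cite{BCH,NN1} which allow (\ref{old}) to fail rest on monotonicity hypotheses, such as $A>I$, $n\geq1$ near $\Gamma$ with controlled degeneration at $\Gamma$, or the definiteness of $A-I$ in the whole domain.

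This paper shows that only one kind of violation of (\ref{old}) can destroy discreteness. Let $A>0$ and $n>0$ be smooth, and let $\Gamma$ be smooth and connected. The Shapiro--Lopatinskii condition says that a certain quadratic form on $\Gamma$ is definite. Let $\sigma=\pm1$ be its sign; for example, $\sigma=\operatorname{sgn}(\det A-1)$ if $d=2$. Put $V=\sigma(an-1)$. Our main result (Theorem \ref{main}) is the following.

\medskip
\emph{If $d=2$ or $3$, the eigenvalues form a discrete set unless there is a point $x^0\in\Gamma$ such that $V(x^0)=0$ and $V\geq0$ on $\Gamma$ near $x^0$.}
\medskip

Thus $V$ may behave in local coordinates like $x_1^3$, $-x_1^2$, $x_1^2-x_2^4$ or $e^{-1/x_1^2}\sin(1/x_1)$, and its zero set may have positive measure. It follows that $Q$ lies among the reciprocals of the local minimum values of $an|_\Gamma$ if $\sigma=1$, and of the local maximum values if $\sigma=-1$. We also show that a single point with $V<0$ guarantees discreteness when $\max V$ is below a threshold. When $V\leq0$, this is true in every dimension. On the other hand, the eigenvalues can fill the plane when $V$ is positive except at two points, and also when $V$ changes sign. We do not know whether the main result holds for $d\geq4$, and we do not treat the general complex coefficients of \cite{LV} or the non-smooth coefficients of \cite{NN1}.

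The proof does not estimate the resolvent on a ray. If the eigenvalues are not discrete, there is a holomorphic curve of eigenfunctions, and we compare two bounds for its curvature in the sense of Cowen and Douglas \cite{CD}. After multiplication by an exponential weight, the curve has large curvature unless it concentrates where the weight solves an eikonal equation on $\Gamma$. The symmetry of the problem, however, forces the curvature to be small on average. The first bound is a frequency domain analogue of the principle behind the uniqueness theorems of Holmgren and Tataru \cite{T}. It is obtained by differentiating the equation in the parameter, a device used by Hillairet \cite{Hi} and Haller \cite{Ha} to localize analytic branches of eigenfunctions. The second bound uses the factorization argument of Douglas \cite{D} and Carleman's determinants. The reduction to the boundary follows the construction of Seeley \cite{S}; parametrices for the Dirichlet-to-Neumann map in parabolic regions were applied to transmission eigenvalues by Vodev \cite{V}.

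\section{Main results}

Let $\mathcal O\subset\mathbb R^d$, $d\geq2$, be a bounded domain with $C^\infty$ boundary $\Gamma$ and outward unit normal $\nu$. Let $A,n\in C^\infty(\overline{\mathcal O})$, where $A$ is a real symmetric positive definite matrix and $n>0$. A number $k\in\mathbb C$ is an \textit{interior transmission eigenvalue} if the problem
\begin{equation}\label{itp}
\begin{array}{ll}
\Delta u+k^2u=0,\quad \nabla\cdot A\nabla v+k^2nv=0, & x\in\mathcal O,\\[2pt]
u-v=0,\quad \nu\cdot\nabla u-\nu\cdot A\nabla v=0, & x\in\Gamma,
\end{array}
\end{equation}
has a non-trivial solution $u,v\in H^2(\mathcal O)$. The left-hand sides define an operator
$$
\mathcal L_k:H^2(\mathcal O)^2\to L^2(\mathcal O)^2\times H^{3/2}(\Gamma)\times H^{1/2}(\Gamma).
$$
For $x\in\Gamma$ put $a=\nu\cdot A\nu$ and $b(x,\xi)=a\,\xi\cdot A\xi-(\nu\cdot A\xi)^2$. The following assumption is in force throughout.

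\begin{assumption}\label{sl}
There is a constant $\sigma=\pm1$ such that
$$
q(x,\xi):=\sigma\big(b(x,\xi)-|\xi|^2\big)>0
$$
for all $x\in\Gamma$ and all vectors $\xi\neq0$ tangent to $\Gamma$ at $x$.
\end{assumption}

The Shapiro--Lopatinskii condition for (\ref{itp}) is $b(x,\xi)\neq|\xi|^2$ for such $x,\xi$, see \cite{LV,NN1}. It is therefore equivalent to Assumption \ref{sl} when $\Gamma$ is connected. Otherwise we require in addition that the sign be the same on all components. We set
$$
V(x)=\sigma\big(a(x)n(x)-1\big),\qquad x\in\Gamma.
$$

The operator $\mathcal L_k$ is Fredholm of index zero \cite[Theorem 2.6]{LV}, so the analytic Fredholm theorem leaves two possibilities. Either the eigenvalues form a discrete set and $\mathcal L_k$ is bijective for all other $k$, or every $k\in\mathbb C$ is an eigenvalue. We call the problem \textit{regular} in the first case and \textit{singular} in the second.

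\medskip
\textbf{Two examples}. 1. We adapt an example given in \cite{LV} for a cube. Let $\mathcal O$ be arbitrary, $n=1$ and $A=\operatorname{diag}(1,\alpha,\dots,\alpha)$, where $0<\alpha\neq1$. For a unit tangent vector $\xi$, the number $b(x,\xi)$ is the determinant of the form $A$ on the plane spanned by $\nu$ and $\xi$. It lies between $\alpha$ and $\alpha^2$. Hence Assumption \ref{sl} holds, and
$$
V=|\alpha-1|(1-\nu_1^2).
$$
The pair $u=v=\cos kx_1$ solves (\ref{itp}) for every $k$. If $\mathcal O$ is a ball, we get a singular problem in which $V>0$ except at two non-degenerate minima.

2. Suppose that $\Gamma$ contains an open piece $\Gamma'$ of the plane $x_1=0$. Choose a real $\omega\in C_0^\infty(\mathbb R^d)$ whose support meets $\Gamma$ only in $\Gamma'$, with $\omega|_{\Gamma'}\not\equiv0$. Modify Example 1 by setting
$$
A_{11}=n=1+t\partial_2\omega,\qquad A_{12}=A_{21}=-t\partial_1\omega.
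$$
Positivity and Assumption \ref{sl} persist for small $t\neq0$. The first column of $A$ is divergence free, so $u=v=\cos kx_1$ still solve the equations. The boundary conditions are unchanged outside $\Gamma'$, and they hold on $\Gamma'$ because $\nabla u=\nabla v=0$ there. Thus the problem is singular. But $an=(1+t\partial_2\omega)^2$ on $\Gamma'$, so $V$ takes both signs.

\medskip
We now reduce (\ref{itp}) to the boundary. Write $k=is$, $\re s>0$. The Dirichlet problems for both equations are then uniquely solvable. Let $\Lambda_0(s):u|_\Gamma\mapsto\nu\cdot\nabla u$ and $\Lambda_1(s):v|_\Gamma\mapsto\nu\cdot A\nabla v$ be the Dirichlet-to-Neumann maps. They are holomorphic in $s$, and $\Lambda_j(s)^*=\Lambda_j(\bar s)$. The number $is$ is an eigenvalue if and only if
\begin{equation}\label{null}
(\Lambda_1(s)-\Lambda_0(s))f=0
\end{equation}
has a solution $f\neq0$. This equation is elliptic for each fixed $s$, so its solutions are smooth.

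From now on, function spaces are taken on $\Gamma$ unless another set is indicated. We write $\|\cdot\|$ for Hilbert space and operator norms (by default in $L^2$), and $\|\cdot\|_2$ for the Hilbert--Schmidt norm. Let $L\geq1$ be the self-adjoint operator of the form
\begin{equation}\label{form}
\int_\Gamma\big(q(\nabla_\Gamma\phi,\nabla_\Gamma\bar\phi)+|\phi|^2\big)dS,
\end{equation}
where $q(\cdot,\cdot)$ is the bilinear form of $q$, and let $J=L^{1/2}$. We fix
$$
\beta=\frac1{100d},\qquad G_c=\{s:\ \re s>c|s|^{1-\varepsilon}\},
$$
with $\varepsilon$ to be chosen below. Note that $|s|>c^{1/\varepsilon}$ in $G_c$.

\begin{definition}
A weight is a real function $\psi\in C^\infty(\overline{\mathcal O})$ such that $|\nabla\psi|<1$ and $\nabla\psi\cdot A\nabla\psi<n$ in $\overline{\mathcal O}$. We put $W_\psi=V-q(x,\nabla_\Gamma\psi)$.
\end{definition}

\begin{proposition}\label{red}
a) There exist $\varepsilon\in(0,\beta]$, $c\geq10$, a real function $U\in C^\infty(\Gamma)$ and a holomorphic family of isomorphisms $E(s):H^1\to H^{1/2}$, $s\in G_c$, such that $\|E(s)J^{-1}\|\leq C|s|$ and
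\begin{equation}\label{P}
P(s):=\sigma E(\bar s)^*(\Lambda_1(s)-\Lambda_0(s))E(s)=L+s^2V+sU+\mathcal R(s),
\end{equation}
where $\mathcal R(s)^*=\mathcal R(\bar s)$ and
\begin{equation}\label{R}
\|\mathcal R(s)J^{-1}\|+\|J^{-1/2}\mathcal R(s)J^{-1/2}\|\leq C|s|^\beta .
\end{equation}

b) For each weight $\psi$ there is $\theta\in(0,\pi/8]$ such that, for $|\arg s|\leq2\theta$ and $|s|\geq1$,
$$
P_\psi(s):=\sigma e^{s\psi}(\Lambda_1+\Lambda_0)(\Lambda_1-\Lambda_0)e^{-s\psi}=L+sX+s^2W_\psi+\mathcal R_\psi(s).
$$
Here $X=\psi L-L\psi$ is a skew-symmetric first order operator, and
$$
\|\mathcal R_\psi(s)w\|+\|\mathcal R_\psi(s)^*w\|\leq C(\|w\|_{H^1}+|s|\,\|w\|).
$$
\end{proposition}

\textbf{Proof.} Let $\re s>0$, $|s|\geq1$ and $\tau=\re s/|s|$. Denote by $\mathcal S^l$ the class of pseudodifferential operators on $\Gamma$ of order $l$ with parameter $s$ whose symbols expand in terms holomorphic in $s$ and positively homogeneous in $(\xi,s)$ of degrees $l,l-1,\dots$. In the usual estimates
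$$
|\partial_x^{\alpha}\partial_\xi^{\alpha'}p|\leq C_{\alpha,\alpha'}(|\xi|+|s|)^{l-|\alpha'|},
$$
and in those for the terms and remainders of the expansion, we allow each constant to be multiplied by a power of $1/\tau$. Each estimate of the calculus (\cite[Chapter 14]{Z}, with $h=1/|s|$) involves finitely many seminorms. Hence the rules for products, for $T(s)\mapsto T(\bar s)^*$ and for Sobolev bounds hold with the same convention.

We claim that $\Lambda_j\in\mathcal S^1$, with principal symbols
$$
\rho_0=(|\xi|^2+s^2)^{1/2},\qquad \rho_1=(b(x,\xi)+s^2an)^{1/2}.
$$
The arguments of $\rho_j$ lie between $0$ and $\arg s$. Projecting $\rho_j^2$ on the direction of $s$, we get
\begin{equation}\label{rho}
|\rho_j|\geq C^{-1}\tau^{1/2}(|\xi|+|s|),\qquad \re\rho_j\geq C^{-1}\tau^{3/2}(|\xi|+|s|).
\end{equation}
It suffices to treat $\Lambda_1$. Use local coordinates $(x',y)$, where $y$ is the distance to $\Gamma$, and expand the coefficients in powers of $y$. As in \cite{S}, seek the amplitude of the Poisson operator in the form
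$$
e^{-\mu y}\sum_{j\geq0}p_j(x',y,\xi,s),\qquad \mu=\frac{\rho_1-i\nu\cdot A\xi}{a},\qquad p_0=1,
$$
where $p_j$ is a polynomial in $y$, homogeneous of degree $-j$ in $(1/y,\xi,s)$, and $p_j|_{y=0}=0$ for $j\geq1$. The equation for $p_j$ prescribes $-a\partial_y^2p_j+2\rho_1\partial_yp_j$ in terms of $p_0,\dots,p_{j-1}$. Its polynomial solution requires only division by $\rho_1$. So $p_j$ is a polynomial in $y,\xi,s,\rho_1,1/\rho_1$ with coefficients smooth in $x'$. By (\ref{rho}) and the bound $|y^me^{-\mu y}|\leq C_m(\re\rho_1)^{-m}$, all the amplitudes and residuals satisfy the standard estimates up to powers of $1/\tau$.

Truncate the sum and patch by a partition of unity. Given $m$, enough terms yield a function with boundary value $f$ which satisfies the equation up to an error of size $C\tau^{-m'}|s|^{-2m}\|f\|_{H^{-m}}$ in $H^m(\mathcal O)$, for some $m'$. If $-\nabla\cdot A\nabla w+s^2nw=e$ and $w|_\Gamma=0$, then multiplying by $\bar s\bar w$, integrating and taking real parts gives $\tau|s|^2\|w\|_{L^2(\mathcal O)}\leq C\|e\|_{L^2(\mathcal O)}$. By elliptic regularity, $\|w\|_{H^{m+2}(\mathcal O)}\leq C\tau^{-1}|s|^m\|e\|_{H^m(\mathcal O)}$. Hence the error contributes only a remainder to $\Lambda_1$. Taking the conormal derivative at $y=0$ proves the claim.

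a) Let $E\in\mathcal S^{1/2}$ be a quantization of $(\rho_0+\rho_1)^{1/2}$ in a fixed atlas. A quantization of the reciprocal symbol inverts $E$ on both sides modulo $\mathcal S^{-1}$. In $G_c$ we have $1/\tau\leq|s|^\varepsilon$. So $E$ is invertible there and has the stated bound, provided $\varepsilon$ is small and $c$ is large.

The principal symbol of $P$ is $\sigma(\rho_1^2-\rho_0^2)=q+s^2V$. Therefore $P-L-s^2V\in\mathcal S^1$. Let $p$ be the principal symbol of this difference. By homogeneity and analyticity, $p(x,0,s)=sU(x)$. The function $U$ is real because $P(s)$ is symmetric for real $s$. In local coordinates,
$$
p(x,\xi,s)-sU(x)=\sum_j\xi_j\int_0^1(\partial_{\xi_j}p)(x,t\xi,s)\,dt,
$$
and the integrals are symbols of order zero. Thus $\|\mathcal R(s)J^{-1}\|\leq C\tau^{-m}$, with $m$ independent of $\varepsilon$. Since $P(s)^*=P(\bar s)$, the same bound holds for $J^{-1}\mathcal R(s)$, and by interpolation for $J^{-1/2}\mathcal R(s)J^{-1/2}$. This gives (\ref{R}) when $m\varepsilon\leq\beta$.

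b) Conjugate the equation for $v$ by $e^{s\psi}$. For real $s$, the real part of the Dirichlet form of the new operator is
$$
\int_{\mathcal O}\big(\nabla\bar w\cdot A\nabla w+s^2(n-\nabla\psi\cdot A\nabla\psi)|w|^2\big)dx.
$$
So the form is coercive, and the operator is strongly elliptic with parameter, in a sector $|\arg s|\leq2\theta$. Its two characteristic roots lie in opposite half-planes, uniformly in this sector. The above construction therefore applies, with no loss in $\tau$, and $e^{s\psi}\Lambda_1e^{-s\psi}$ is an operator of order one with parameter.

Its principal symbol is $i\nu\cdot A\zeta$, where $\zeta$ has tangential part $\xi+is\nabla_\Gamma\psi$ and satisfies $\zeta\cdot A\zeta+s^2n=0$. Since $b(x,\zeta)$ does not depend on the normal part of $\zeta$, the square of this symbol is $b(x,\xi+is\nabla_\Gamma\psi)+s^2an$. The same argument applies to $\Lambda_0$. Hence $P_\psi$ has principal symbol $q(x,\xi+is\nabla_\Gamma\psi)+s^2V$. So does $e^{s\psi}(L+s^2V)e^{-s\psi}=L+sX+s^2W_\psi$, and the difference has order one. \qed

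\medskip
The next statement is the lower bound for the curvature. We write $\Delta_s$ for the Laplacian in the $s$-plane.

\begin{proposition}\label{curv}
Let $\psi$ be a weight. Let $f(s)$ be a holomorphic $L^2$-valued solution of (\ref{null}) in an open set, and put $g=e^{s\psi}f$. At each point where $f\neq0$, $|\arg s|\leq\theta$ and $|s|\geq2$,
$$
\frac{\|W_\psi g\|^2}{\|g\|^2}\leq C\Big(\frac1{|s|}+\big(|s|\,\Delta_s\log\|g\|\big)^{1/2}\Big),
$$
where $C$ does not depend on $f$ or $s$.
\end{proposition}

\textbf{Proof.} We may assume that $\|g\|=1$ at the given point. Let $\dot g$ be the component of $dg/ds$ orthogonal to $g$. Then $\Delta_s\log\|g\|=2\|\dot g\|^2$. Write $W=W_\psi$ and $M=L+sX+s^2W$.

The equation $P_\psi g=0$ gives $\|g\|_{H^2}\leq C(|s|\|g\|_{H^1}+|s|^2)$. By interpolation, $\|g\|_{H^j}\leq C|s|^j$ for $j=1,2$. Hence $\|Mg\|=\|\mathcal R_\psi g\|\leq C|s|$. The commutator $[M,M^*]$ is a sum of differential operators of orders $j=0,1,2$ with coefficients $O(|s|^{3-j})$. Consequently,
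$$
\|M^*g\|^2=\|Mg\|^2+\langle[M,M^*]g,g\rangle\leq C|s|^3 .
$$
The norms of $[M^*,W]g$ and $\mathcal R_\psi^*Wg$ are $O(|s|)$, so $\|P_\psi^*Wg\|\leq C|s|^{3/2}$.

Differentiate $P_\psi g=0$ in $s$ and pair the result with $Wg$:
$$
\langle(X+2sW+\mathcal R_\psi')g,Wg\rangle=-\langle\dot g,P_\psi^*Wg\rangle .
$$
Cauchy's inequality gives $\|\mathcal R_\psi'g\|\leq C$. Also, $2\re\langle Xg,Wg\rangle=\langle[W,X]g,g\rangle$ is bounded. Taking real parts, we obtain
$$
2\re s\,\|Wg\|^2\leq C+C|s|^{3/2}\|\dot g\|,
$$
which is the required estimate. \qed

\medskip
We turn to the upper bound. \emph{Until the end of the proof of Proposition \ref{growth}, the problem is assumed to be singular.} Put $G=G_{3c}$ and $\widehat P(s)=J^{-1}P(s)J^{-1}$. The operator $\widehat P(s)-I$ is compact, $\|\widehat P(s)\|\leq C|s|^2$, and $\widehat P(s)$ has a non-trivial kernel for every $s\in G$.

Fix $s_*$ so large that, for every $s_0\geq s_*$, the function
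\begin{equation}\label{S}
S(\zeta)=s_0-2+\zeta+\zeta^{1-\varepsilon/2}
\end{equation}
maps the half-plane $\re\zeta>0$ into $G$. This is possible since $\re S\geq s_0-2+\sin(\pi\varepsilon/4)|\zeta|^{1-\varepsilon/2}$ and $|S|\leq s_0+2|\zeta|$. Choose $s_0$ to minimize $\dim\ker\widehat P$ on $[s_*,\infty)$. Let $\Pi$ be the orthogonal projection on $\ker\widehat P(s_0)$, and let $F_0$ be a unit vector in this kernel. As $\widehat P(s_0)$ is self-adjoint, $\widehat P(s_0)+\Pi$ is invertible. Hence
$$
F(s)=(\widehat P(s)+\Pi)^{-1}F_0
$$
is meromorphic in $G$, and $F(s_0)=F_0$. For $s\geq s_0$ close to $s_0$, the map $\Pi:\ker\widehat P(s)\to\ker\widehat P(s_0)$ is injective. By the choice of $s_0$ it is also surjective, and the preimage of $F_0$ is $F(s)$. Analytic continuation gives
\begin{equation}\label{F}
\widehat P(s)F(s)=0,\qquad \Pi F(s)=F_0,\qquad s\in G.
\end{equation}
Identities which involve $F$ are understood away from its poles.

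\begin{definition}
Let $\Theta(s)$ be a holomorphic family of operators from a Hilbert space into $L^2$, defined in a subdomain of $G$ which contains $s_0$. We call it tame, with constant $C$, if $\|\Theta(s)\|\leq C|s|^{(1+\beta)/2}$ and, for each $w\in L^2$, the function $\|\Theta(s)^*w\|^2$ has a harmonic majorant $h$ with $h(s_0)\leq C^2\|w\|^2$.
\end{definition}

\textbf{Remarks.} 1. Tameness is preserved by finite sums, by forming a row $(\Theta_1,\dots,\Theta_l)$, by multiplication by bounded holomorphic scalar functions, and by multiplication on the left by a constant bounded operator.

2. A holomorphic family with $\|\Theta(s)\|\leq C|s|^{(1-\beta)/2}$ is tame, because $|s|^{1-\beta}\leq C\re(s^{1-\beta})$. In particular, $K\Theta$ is tame if $\Theta$ is tame and $K$ is holomorphic with $\|K(s)\|\leq C|s|^{-\beta}$.

In both remarks the new constant is controlled by the given ones, independently of the subdomain.

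\medskip
The symmetry of $P$ yields a second equation for $F$, in which the negative part of $V$ no longer appears. Put $V_+=\max(V,0)$.

\begin{proposition}\label{fact}
For every $\eta\in C^\infty(\Gamma)$ with $0\leq\eta\leq1$, there are an operator $T_\eta$ and holomorphic families $\Phi_\eta,\Psi_\eta$ in $G$ such that
\begin{equation}\label{star}
F=sT_\eta\big((1-\eta)V_+\big)^{1/2}J^{-1}F+\Phi_\eta(s)\eta^{1/2}J^{-1}F+\Psi_\eta(s)J^{-1/2}F .
\end{equation}
Here $\|T_\eta\|\leq C$, the family $\Phi_\eta$ is tame with constant $C$, and
$$
\|\Psi_\eta(s)\|\leq Cm_\eta^{1/2}|s|^{4\beta},\qquad m_\eta=1+\|\eta\|_{C^2}.
$$
The constant $C$ does not depend on $\eta$.
\end{proposition}

\textbf{Proof.} Let $\phi=J^{-1}F$. For $s,t\in G$ and an operator $T$, write $\{T\}=\langle T\phi(s),\phi(\bar t)\rangle$. Since $P(s)\phi(s)=0$ and $P(t)^*\phi(\bar t)=0$,
\begin{equation}\label{two}
\{tP(s)-sP(t)\}=0,\qquad \{t\eta P(s)+sP(t)\eta\}=0 .
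\end{equation}
Let $L_\eta\geq0$ correspond to the form (\ref{form}) with $dS$ replaced by $\eta\,dS$. Then $\eta L=L_\eta+Y$ and $L\eta=L_\eta+Y^*$, where $Y=q(\nabla_\Gamma\eta,\nabla_\Gamma\,\cdot\,)$. Insert (\ref{P}) into (\ref{two}), divide the first identity by $t-s$ and the second by $s+t$, and add. The result is
\begin{equation}\label{id}
\{L+L_\eta\}=st\{(1-\eta)V\}-\frac{2st}{s+t}\{\eta U\}+\{J^{1/2}\mathcal E(s,t)J^{1/2}\},
\end{equation}
where
$$
J^{1/2}\mathcal E(s,t)J^{1/2}=\frac{t\mathcal R(s)-s\mathcal R(t)}{s-t}-\frac{t(\eta\mathcal R(s)+Y)+s(\mathcal R(t)\eta+Y^*)}{s+t}.
$$
The function $\mathcal E$ is holomorphic in $G_c\times G_c$, and (\ref{id}) extends to $s=t$ by continuity.

The disc of radius $|s|^{1-\varepsilon}$ about a point $s\in G_{(j+1)c}$ lies in $G_{jc}$, for $j=1,2$. This and (\ref{R}) imply
\begin{equation}\label{E}
\|\mathcal E(s,t)\|\leq Cm_\eta|st|^{2\beta},\qquad s,t\in G_{2c}.
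\end{equation}
Indeed, for the first fraction we may assume $|t|\leq|s|$. The estimate is immediate if $|s-t|\geq\frac12|s|^{1-\varepsilon}$, and otherwise it follows from the maximum principle in $t$. For the second fraction, use $|s+t|\geq|s|^{1-\varepsilon}+|t|^{1-\varepsilon}$. The maps $Y:H^{1/2}\to H^{-1/2}$ and $\eta:H^{\pm1/2}\to H^{\pm1/2}$ have norms at most $Cm_\eta$.

Consider the Bergman space of $G_{2c}$ with the measure $d\mu=|z|^{-2-6\beta}d^2z$. Its reproducing kernel provides a holomorphic function $s\mapsto e_s\in L^2(\mu)$ such that $p(s)=\int p\,e_s\,d\mu$ for all $p$ in the space. The mean value inequality on the above discs gives $\|e_s\|\leq C|s|^{3\beta+\varepsilon}\leq C|s|^{4\beta}$ for $s\in G$. Take finitely many $s_j\in G$ and $w_j\in L^2$, and set $w(z)=\sum e_{s_j}(z)w_j$. Since $\int|z|^{4\beta}d\mu<\infty$, estimate (\ref{E}) allows us to reproduce $\mathcal E$ in both variables, and
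\begin{equation}\label{berg}
\begin{split}
\Big|\sum_{i,j}\langle\mathcal E(s_i,\bar s_j)w_i,w_j\rangle\Big|
&=\Big|\iint\langle\mathcal E(z,\bar z')w(z),w(z')\rangle\,d\mu(z)\,d\mu(z')\Big|\\
&\leq Cm_\eta\Big\|\sum_je_{s_j}\otimes w_j\Big\|^2 .
\end{split}
\end{equation}
Next let $\kappa_s(y)=e^{-y/s}\in L^2(0,\infty)$, so that $\langle\kappa_s,\kappa_{\bar t}\rangle=st/(s+t)$. Define a function with values in a direct sum of three Hilbert spaces by
$$
\mathcal F(s)=\Big(s\big((1-\eta)V_+\big)^{1/2}\phi(s),\ \ \kappa_s\otimes\eta^{1/2}\phi(s),\ \ m_\eta^{1/2}e_s\otimes J^{1/2}\phi(s)\Big).
$$
Put $(s,t)=(s_i,\bar s_j)$ in (\ref{id}), multiply by $c_i\bar c_j$ with arbitrary $c_j\in\mathbb C$, and sum. Using $L_\eta\geq0$, $V\leq V_+$, the boundedness of $U$ and (\ref{berg}), we obtain
$$
\Big\|\sum_jc_jF(s_j)\Big\|\leq C\Big\|\sum_jc_j\mathcal F(s_j)\Big\| .
$$
Hence, as in \cite{D}, the assignment $\mathcal F(s)\mapsto F(s)$ extends to a linear operator of norm at most $C$ on the closed span of the vectors $\mathcal F(s)$. Extend it by zero on the orthogonal complement and write it as a row $(T_\eta,T',T'')$. Then (\ref{star}) holds with
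$$
\Phi_\eta(s)w=T'(\kappa_s\otimes w),\qquad \Psi_\eta(s)w=m_\eta^{1/2}T''(e_s\otimes w).
$$

It remains to check that $\Phi_\eta$ is tame. We have $\|\kappa_s\|^2=|s|^2/(2\re s)\leq|s|^{1+\beta}$, and
$$
\Phi_\eta(s)^*w=\int_0^\infty e^{-y/\bar s}\,\big((T')^*w\big)(y)\,dy .
$$
By the Paley--Wiener theorem, this is a vector-valued function of $z=1/\bar s$ in the Hardy space of the half-plane $\re z>0$, with norm at most $C\|w\|$. Its squared norm is majorized by the Poisson integral of the squared norm of its boundary values. That integral is harmonic in $s$ and is at most $C\|w\|^2$ at $s_0$. \qed

\begin{proposition}\label{growth}
Suppose that $d\leq3$ or $V\leq0$. Put $f_0=E(s_0)J^{-1}F_0\neq0$. There is a constant $C$ with the following property. For every $\delta\in(0,1)$ and all sufficiently large $R$, equation (\ref{null}) has a holomorphic solution $f$ in $G^R=G\cap\{|s|<R\}$ such that $f(s_0)=f_0$ and $\log\|f\|$ has a harmonic majorant $h$ with
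$$
h(s_0)\leq C\delta\log R .
$$
\end{proposition}

\textbf{Proof.} Constants denoted by $C$, and all tameness constants, will be independent of $\delta$ and $R$. We first show that, for large $R$,
\begin{equation}\label{dec}
F=\Theta(s)BF+K(s)F\ \text{ in }G^R,\qquad \|B\|_2^2\leq C\delta\log R,\quad \|K(s)\|\leq\tfrac12|s|^{-\beta},
\end{equation}
where $\Theta$ is tame, $K$ is holomorphic and $B$ does not depend on $s$.

Let $d\leq3$, and let $\pi_\lambda$ be the spectral projection of $J$ on $[1,\lambda]$. The diagonal of its integral kernel is at most $C\lambda^{d-1}$, see \cite{Ho}. Summation over dyadic intervals gives, for every bounded function $\omega$ on $\Gamma$,
\begin{equation}\label{weyl}
\|\omega J^{-1}\pi_\lambda\|_2^2\leq C\|\omega\|_{L^2}^2\log\lambda,\qquad\lambda\geq2 .
\end{equation}
This is the only place where the restriction on $d$ is used.

Let $\Gamma_0$ be the zero set of $V$, and let $\Gamma_\infty$ be the closed set where $V$ vanishes to infinite order. In local coordinates, each point of $\Gamma_0\setminus\Gamma_\infty$ is a regular zero of some derivative of $V$. So this set has measure zero. We can therefore choose $\chi\in C^\infty(\Gamma)$, $0\leq\chi\leq1$, with
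$$
\chi=1\text{ near }\Gamma_0,\qquad \int_{\Gamma\setminus\Gamma_\infty}\chi^2\,dS\leq\delta .
$$
Put $N=R^\delta$. Choose a smooth $\eta$, $0\leq\eta\leq1$, which vanishes on $\Gamma_\infty$, equals one outside the $N^{-\beta}$-neighborhood of $\Gamma_\infty$, and satisfies $m_\eta\leq CN^{2\beta}$. Write
$$
F=\frac N{s+N}F+\frac s{s+N}F .
$$
Apply (\ref{star}) with the cut-off function $1$ to the first summand, and with $\eta$ to the second. Both scalar factors have modulus at most one. Moreover, the first is bounded by $N/|s|$ and the second by $(|s|/N)^\beta$. There are five kinds of terms.

(i) The two terms containing $\Psi_1$ and $\Psi_\eta$ add up to $\Psi(s)J^{-1/2}F$, where $\|\Psi(s)\|\leq C|s|^{5\beta}$. With a constant $t\geq1$, split
$$
J^{-1/2}=\frac{ts^{1/4}J^d}{J^d+ts^{1/4}}\,B_1+\frac{J^{d-1/2}}{J^d+ts^{1/4}},\qquad B_1=J^{-d-1/2}.
$$
The last fraction has norm at most $(t|s|^{1/4})^{-1/(2d)}$. Since $1/(8d)>6\beta$, we can fix $t$ so that its product with $\Psi$ has norm at most $\frac14|s|^{-\beta}$. We include this product in $K$. The operator $B_1$ is Hilbert--Schmidt. The factor in front of it, including $\Psi$, is $O(|s|^{1/4+5\beta})$ and hence tame.

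(ii) In the term $\frac N{s+N}\Phi_1J^{-1}F$, replace $J^{-1}$ by $B_2=J^{-1}\pi_{N^2}$. By (\ref{weyl}), $\|B_2\|_2^2\leq C\delta\log R$. The error has norm at most $CN^{-1}|s|^{-\beta}$ and goes into $K$.

(iii) In the term $\frac s{s+N}\Phi_\eta\eta^{1/2}\chi J^{-1}F$, replace $\eta^{1/2}\chi J^{-1}$ by $B_3=\eta^{1/2}\chi J^{-1}\pi_R$. Since $\eta=0$ on $\Gamma_\infty$, estimate (\ref{weyl}) gives $\|B_3\|_2^2\leq C\delta\log R$. The error has norm at most $C|s|^{(1+\beta)/2}/R\leq CR^{-1/4}|s|^{-\beta}$ in $G^R$ and goes into $K$.

(iv) Consider $\frac s{s+N}\Phi_\eta\eta^{1/2}(1-\chi)J^{-1}F$. The function $(1-\chi)/V$ is smooth, and the equation $PJ^{-1}F=0$ gives
$$
(1-\chi)J^{-1}F=(J+s)^{-1}\Big(J(1-\chi)-\frac{1-\chi}{sV}\big(L+sU+\mathcal R(s)\big)\Big)J^{-1}F .
$$
We have $\|(J+s)^{-1}\|\leq1/|s|$ and $\|(J+s)^{-1}J\|\leq1$, and smooth functions are bounded multipliers in $H^{\pm1}$. So the operator applied to $F$ on the right has norm at most $C_\chi/|s|$. The whole term goes into $K$, with the bound $C_\chi N^{-\beta}|s|^{-\beta}$.

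(v) By Taylor's formula at the points of $\Gamma_\infty$, we have $\sup|(1-\eta)V|=O(N^{-m})$ for every $m$. Hence the term containing $T_\eta$ has norm at most $R^{-1}|s|^{-\beta}$ in $G^R$ for large $R$. It goes into $K$ too. The term containing $T_1$ vanishes.

Taking for $B$ the column $(B_1,B_2,B_3)$, we obtain (\ref{dec}) for large $R$. If $V\leq0$ and $d$ is arbitrary, we use (\ref{star}) with $\eta=0$ instead. Only a term of type (i) remains, and (\ref{dec}) follows again.

By (\ref{dec}), $F=\widetilde\Theta BF$, where
$$
\widetilde\Theta=(I-K)^{-1}\Theta=\Theta+K(I-K)^{-1}\Theta
$$
is tame. Define
$$
\mathcal T(s)=I-\Pi-(s_0/s)^3(\widehat P(s_0)+\Pi)^{-1}\widehat P(s).
$$
Then $\mathcal T(s_0)=0$, and $F=F_0+\mathcal TF$ by (\ref{F}). The family $\mathcal T\widetilde\Theta$ is tame because $\mathcal T=I-\Pi+O(1/|s|)$. For $Z=B\mathcal T\widetilde\Theta$ we have
\begin{equation}\label{Z}
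(I-Z(s))BF(s)=BF_0,\qquad Z(s_0)=0 .
\end{equation}
If $\{w_j\}$ is an orthonormal basis of the space in which $Z$ acts, then $\|Z\|_2^2=\sum_j\|(\mathcal T\widetilde\Theta)^*B^*w_j\|^2$. Add the harmonic majorants of the summands and use Harnack's theorem. We obtain a harmonic function $h_1\geq\|Z\|_2^2$ in $G^R$ with $h_1(s_0)\leq C\|B\|_2^2$.

Let $D(s)=\det_2(I-Z(s))$ be the regularized determinant, so that $D(s_0)=1$. By Carleman's theorem \cite[Section XI.6]{DS}, the function $D(I-Z)^{-1}$ is holomorphic, and
$$
\|D(I-Z)^{-1}\|\leq\exp\big(\tfrac12(1+\|Z\|_2^2)\big).
$$
In view of (\ref{Z}), the function
$$
f=D\,EJ^{-1}F=EJ^{-1}\widetilde\Theta\,D(I-Z)^{-1}BF_0
$$
is holomorphic in $G^R$. It solves (\ref{null}), equals $f_0$ at $s_0$, and satisfies
$$
\log\|f\|\leq C+2\log|s|+\|B\|_2^2+h_1/2 .
$$
The right-hand side is the required majorant. \qed

\medskip
We can now give a general criterion. It is based on the following condition, which reduces to (\ref{old}) when $l=1$ and $\psi_1=0$.

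\medskip
\textit{Condition W.} There are weights $\psi_1,\dots,\psi_l$ such that, for each $j$,
$$
q(x,\nabla_\Gamma\psi_j(x))\neq V(x)\quad\text{at all }x\in\Gamma\text{ with }\psi_j(x)=\max_i\psi_i(x).
$$

\begin{theorem}\label{crit}
Let Assumption \ref{sl} and Condition W hold, and let $d\leq3$ or $V\leq0$. Then problem (\ref{itp}) is regular.
\end{theorem}

\textbf{Proof.} Suppose that the problem is singular, and take $f$ and $h$ from Proposition \ref{growth}. Put
$$
g_j=e^{s\psi_j}f,\qquad w(s)=\sum_{j=1}^l\log\|g_j(s)\| .
$$
Each summand is subharmonic in $G^R$, and $w\leq lh+C\re s$. The value $w(s_0)$ is finite. Neither this value nor the constants below depend on $\delta$ or $R$. Let $\theta$ be the smallest of the angles which correspond to the weights $\psi_j$.

Let $\psi_*=\max_i\psi_i$. By compactness there is $c_1>0$ such that $|W_{\psi_j}|\geq c_1$ on the part of $\Gamma$ where $\psi_j\geq\psi_*-c_1$. Given $s$ with $f(s)\neq0$, choose $j$ for which $\|g_j(s)\|$ is largest. Then
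$$
\int_{\psi_j<\psi_*-c_1}|g_j|^2dS\leq e^{-2c_1\re s}\|e^{s\psi_*}f\|^2\leq le^{-2c_1\re s}\|g_j\|^2 .
$$
Hence $\|W_{\psi_j}g_j\|^2\geq\frac12c_1^2\|g_j\|^2$ when $\re s$ is large. Proposition \ref{curv} now gives constants $c_2,r_0>0$ such that
\begin{equation}\label{low}
\Delta_sw\geq c_2/|s|\qquad\text{for }s\in G^R,\ \ |\arg s|\leq\theta,\ \ |s|\geq r_0 .
\end{equation}
The zeros of $f$ only add positive point masses to $\Delta_sw$.

Let $r=R/6$. For large $R$, the function (\ref{S}) maps the disc $|\zeta-r|<r$ into $G^R$, and $S(1)=s_0$. The Green function of this disc with pole at $1$ is
$$
\mathcal G(\zeta)=\log\Big|1+\frac{2-\zeta/r}{\zeta-1}\Big| .
$$
The Riesz representation theorem, applied to $w\circ S$, gives
\begin{equation}\label{up}
\frac1{2\pi}\int\mathcal G\,\Delta_\zeta(w\circ S)\leq lh(s_0)+Cs_0-w(s_0)\leq C\delta\log R+C .
\end{equation}
Consider the region $|\arg\zeta|\leq\theta$, $r_1\leq|\zeta|\leq\sqrt r$, where $r_1\geq r_0$ is a large constant. In this region
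$$
\mathcal G(\zeta)=2\re(1/\zeta)+O(|\zeta|^{-2})\geq1/|\zeta| .
$$
We also have $|\arg S|\leq\theta$, $|\zeta|\leq|S|\leq2|\zeta|$ and $|S'|\geq1$ there. By (\ref{low}), the integrand in (\ref{up}) is at least $c_2/(2|\zeta|^2)$ in this region, and it is non-negative elsewhere. So the left-hand side of (\ref{up}) is at least $c_3\log R-C$, with $c_3>0$. Choosing $\delta$ small and then $R$ large, we reach a contradiction. \qed

\medskip
It remains to construct the weights. Put
$$
q_0=\min q(x,\xi),\qquad \gamma=\tfrac12\min\Big(1,\ \min_{\overline{\mathcal O}}\big(n/\|A\|\big)^{1/2}\Big),
$$
where the first minimum is over $x\in\Gamma$ and unit tangent vectors $\xi$. Every smooth real function with $|\nabla\psi|\leq\gamma$ is a weight.

\begin{theorem}\label{main}
Let Assumption \ref{sl} hold. The interior transmission eigenvalues form a discrete set, and $\mathcal L_k$ is bijective for all other $k$, in each of the following cases:

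1) $d=2$ or $3$, and $V$ has no local minimum on $\Gamma$ with value zero, that is, every zero of $V$ is a limit of points where $V<0$;

2) $d=2$ or $3$, $\Gamma$ is connected, $\min V<0$ and $\max V\leq c_{\mathcal O}q_0\gamma^2$, where $c_{\mathcal O}>0$ depends only on the domain;

3) $d\geq2$ is arbitrary, $\Gamma$ is connected, $V\leq0$ and $V\not\equiv0$.
\end{theorem}

\begin{corollary}\label{cor}
Let $d=2$ or $3$, and let Assumption \ref{sl} hold. Suppose that the eigenvalues of the problem with the index $cn$, $c\in\mathbb C$, are not discrete. Then $c=1/(a(x^0)n(x^0))$, where $x^0$ is a point of local minimum of $an|_\Gamma$ if $\sigma=1$, and a point of local maximum if $\sigma=-1$.
\end{corollary}

\textbf{Proof.} We verify Condition W. Fix $r>0$ so small that every chord of $\Gamma$ of length at most $2r$ makes an angle at most $\pi/3$ with the tangent planes at its ends. For $y\in\Gamma$ and $0<\varrho<r$, put $d_y(x)=(|x-y|^2+\varrho^2)^{1/2}$. Then $|\nabla d_y|\leq1$, and
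\begin{equation}\label{cone}
|\nabla_\Gamma d_y(x)|\geq\tfrac14\qquad\text{for }x\in\Gamma,\quad\varrho\leq|x-y|\leq2r .
\end{equation}

In case 1), decrease $r$ so that $V<q_0\gamma^2/16$ within distance $3r$ of the zero set of $V$. Given a zero $x^0$, choose $y\in\Gamma$ with $|y-x^0|<r$ and $V(y)<0$. Choose $\varrho$ so that $V(x)<0$ for $|x-y|\leq\varrho$. The weight $\psi=\gamma(2r-d_y)$ is positive at $x^0$. On the part of $\Gamma$ where $\psi\geq0$ we have $q(x,\nabla_\Gamma\psi)>V$. This follows from $V<0$ if $|x-y|\leq\varrho$, and from (\ref{cone}) otherwise. Finitely many of the sets $\{\psi>0\}$ cover the zero set of $V$. Take the corresponding weights together with the weight $0$. The latter can be maximal only where $V\neq0$, and each of the others only where it is non-negative. So Condition W holds.

In cases 2) and 3), take a finite cover of $\Gamma$ by open balls of radius $r/2$ centered on $\Gamma$, and add to the centers a point $y_1$ with $V(y_1)<0$. Since $\Gamma$ is connected, the resulting points can be numbered $y_1,\dots,y_l$ so that each $y_j$, $j>1$, is at distance less than $r$ from an earlier one. The number $l$ depends only on $\mathcal O$. Put
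$$
\psi_j=-t\big(2j+\Upsilon(d_{y_j}/r)\big),\qquad \Upsilon(z)=\tfrac12(z+z^{l+1}).
$$
These functions are weights if $t=\gamma/C_{\mathcal O}$, with $C_{\mathcal O}$ large and depending only on $\mathcal O$.

Let $\varrho$ be small. Then $\max_i\psi_i\geq-t(2l+1)$ on $\Gamma$. Since $\Upsilon(2)>2l$, the function $\psi_j$ is not maximal where $|x-y_j|\geq2r$. If $j>1$, it is not maximal where $|x-y_j|\leq\varrho$ either, because there $\psi_i\geq-t(2i+1)>\psi_j$ for some $i<j$. Where $|x-y_1|\leq\varrho$ we have $V<0$. At all the remaining points, (\ref{cone}) gives
$$
q(x,\nabla_\Gamma\psi_j)\geq q_0t^2/(64r^2).
$$
Thus Condition W holds if $\max V\leq c_{\mathcal O}q_0\gamma^2$, where $c_{\mathcal O}=(9rC_{\mathcal O})^{-2}$. In particular, it holds if $V\leq0$. All three cases now follow from Theorem \ref{crit}.

For $c>0$, the Corollary is case 1) applied to the index $cn$. For $c\notin[0,\infty)$, the index $cn$ is either negative or has imaginary part bounded away from zero, and $acn\neq1$ on $\Gamma$. The problem is then parameter-elliptic, and its eigenvalues are discrete by \cite[Corollary 2.9]{LV}. Finally, let $c=0$ and let $k^2$ be non-real. Green's formula and the boundary conditions give $\operatorname{Im}(k^2)\int_{\mathcal O}|u|^2dx=0$. Hence $u=0$ and then $v=0$, so the problem is regular. \qed

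\medskip
\textbf{Remarks.} 1. Example 1 shows that local minima with value zero cannot be admitted in case 1), even when they are isolated and non-degenerate. It also shows that $V\leq0$ cannot be replaced by $V\geq0$ in case 3).

2. Example 2 shows that a local extremum cannot be replaced by a global one, either in case 1) or in Corollary \ref{cor}. For $1<\alpha\leq2$ and small $t$, that example has $\max V\leq2q_0$ and $\gamma\geq1/4$. So the threshold in case 2) cannot be dropped, and its order in $q_0$ is optimal in general.

3. No condition on the boundary values of $A$ and $n$ can be both necessary and sufficient for discreteness. Indeed, take Example 1 in the unit ball and add $(1-|x|^2)I$ to $A$, with $\alpha>1$. The boundary values do not change, but the eigenvalues become discrete by \cite[Theorem 1]{NN1}.

\begin{thebibliography}{99}

\bibitem{BCH} A.-S. Bonnet-Ben Dhia, L. Chesnel, H. Haddar, On the use of $T$-coercivity to study the interior transmission eigenvalue problem, C. R. Math. Acad. Sci. Paris 349 (2011), 647--651.

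\bibitem{CV} F. Cakoni, M. S. Vogelius, Transmission eigenvalues and non-scattering, arXiv:2602.06250.

\bibitem{CM} D. Colton, P. Monk, The inverse scattering problem for time-harmonic acoustic waves in an inhomogeneous medium, Quart. J. Mech. Appl. Math. 41 (1988), 97--125.

\bibitem{CD} M. J. Cowen, R. G. Douglas, Complex geometry and operator theory, Acta Math. 141 (1978), 187--261.

\bibitem{D} R. G. Douglas, On majorization, factorization, and range inclusion of operators on Hilbert space, Proc. Amer. Math. Soc. 17 (1966), 413--415.

\bibitem{DS} N. Dunford, J. T. Schwartz, Linear Operators, Part II, Interscience, 1963.

\bibitem{Ha} S. Haller, Analytic eigenbranches in the semi-classical limit, arXiv:2001.07154.

\bibitem{Hi} L. Hillairet, Eigenvalue variations and semiclassical concentration, arXiv:0912.1027.

\bibitem{Ho} L. H\"ormander, The spectral function of an elliptic operator, Acta Math. 121 (1968), 193--218.

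\bibitem{K} A. Kirsch, The denseness of the far field patterns for the transmission problem, IMA J. Appl. Math. 37 (1986), 213--225.

\bibitem{LV} E. Lakshtanov, B. Vainberg, Ellipticity in the interior transmission problem in anisotropic media, SIAM J. Math. Anal. 44 (2012), 1165--1174. Statement numbers refer to arXiv:1108.5987.

\bibitem{NN1} H.-M. Nguyen, Q.-H. Nguyen, Discreteness of interior transmission eigenvalues revisited, Calc. Var. Partial Differential Equations 56 (2017); arXiv:1610.06961.

\bibitem{NN2} H.-M. Nguyen, Q.-H. Nguyen, The Weyl law of transmission eigenvalues and the completeness of generalized transmission eigenfunctions, J. Funct. Anal. 281 (2021); arXiv:2008.08540.

\bibitem{S} R. Seeley, The resolvent of an elliptic boundary problem, Amer. J. Math. 91 (1969), 889--920.

\bibitem{T} D. Tataru, Unique continuation for solutions to PDE's; between H\"ormander's theorem and Holmgren's theorem, Comm. Partial Differential Equations 20 (1995), 855--884.

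\bibitem{V} G. Vodev, Transmission eigenvalue-free regions, Comm. Math. Phys. 336 (2015), 1141--1166.

\bibitem{Z} M. Zworski, Semiclassical Analysis, Amer. Math. Soc., 2012.

\end{thebibliography}

\end{document}
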